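\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\pl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Sharp regularity conditions for local segments\\ of surface measures of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plakhov showed that, under a tangency condition and a curvature bound on a cap, the surface measure of a convex body in $\RR^3$ is the midpoint of many line segments formed by surface measures of bodies that differ from it only in that cap. We determine how much regularity this requires, in every dimension $d\ge3$. A curvature bound on an arbitrarily thin belt is enough. In particular, the class $C^{1,1}$ is enough, and we show that no weaker modulus of continuity of the normal is. If averages of local perturbations are allowed, then $C^{1,\alpha}$ suffices for every $\alpha>0$, while a typical convex body, which is $C^1$, is rigid. An application to Newton's problem of minimal resistance is given.
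\end{abstract}

\begin{quote}{\small {\bf Key words and phrases:} Convex bodies, surface measure, Blaschke addition, Monge--Amp\`ere equation, Newton's problem of minimal resistance.}
\end{quote}

\section{Motivation of the study}

Throughout the paper $d\ge3$, and a convex body is a compact convex subset of $\RR^d$ with interior points. Given compact convex sets $C_1\subset C_2$ and a continuous function $f$ on $S^{d-1}$, the generalized Newton problem \cite{BG} is to find
\begin{equation}\label{newton}
\inf_{C_1\subset C\subset C_2}\ \int_{\pl C}f(\xi_C)\,d\mathcal H^{d-1},
\end{equation}
where $C$ is a convex body and $\xi_C$ is its outer unit normal. The aerodynamic problem of Buttazzo and Kawohl \cite{BK} is the case where $C_2\subset\RR^3$ is a vertical cylinder, $C_1$ is its bottom, and $f(\xi)=(\xi_3)_+^3$.

The convexity constraint forbids most of the usual variations. It is therefore useful to have variations that are local, can be run in both directions, and change all the functionals \eqref{newton} linearly. Plakhov \cite{P19} discovered such variations. Our aim is to find the exact smoothness under which they exist.

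\section{The surface measure of convex bodies}

The surface measure $\nu_C$ is the image of $\mathcal H^{d-1}$ under $\xi_C$. It satisfies $\int\xi\,d\nu_C=0$, depends weakly continuously on $C$, and determines $C$ up to a translation; see \cite{S}. The functional in \eqref{newton} equals $\int f\,d\nu_C$, so it is linear in the measure, as was observed in \cite{CL}.

Fix a point $O\notin C$ and let $h_C$ be the support function of $C$. Following \cite{P19}, put
$$
\pl_-C=\pl C\cap\operatorname{int}\Conv(C\cup\{O\}),\qquad \pl_+C=\pl C\setminus\pl_-C,
$$
$$
\Om_-=\{\xi\in S^{d-1}:h_C(\xi)<\xi\cdot O\}.
$$
A boundary point lies in the cap $\pl_-C$ exactly when all its outer normals lie in $\Om_-$. A {\it local perturbation} of $C$ is a convex body whose boundary contains $\pl_+C$. A {\it local segment} is a family of local perturbations $C(s)$, $|s|\le1$, such that
$$
C(0)=C,\qquad \nu_{C(s)}=\nu_C+s\sigma,\qquad \sigma\ne0.
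$$

Let $l$ be a line through $O$ and an interior point of $C$, and let $B$ be the point of $l\cap C$ nearest to $O$. The half-planes bounded by $l$ meet $\pl C$ in curves, which we call {\it meridians}. The main theorem of \cite{P19} concerns $d=3$. It assumes that (i) the ray of support from $O$ is tangent to each meridian, and (ii) between $B$ and the point of tangency the meridians are $C^1$ with uniformly bounded curvature. It produces local segments whose directions $\sigma$ span an infinite-dimensional space.

Later Plakhov introduced {\it nose stretching} \cite{P21,P22}. For a $C^1$ cap in $\RR^3$ it gives a segment of measures with an {\it endpoint} at $\nu_C$. Beyond $\nu_C$ the family is linear only to first order. It is natural to ask whether the theorem of \cite{P19} remains true for $C^1$ caps, and if not, where it stops being true. One can ask the same about its consequence that $\nu_C$ is not an extreme point of the closed convex hull of the measures of local perturbations. The two thresholds turn out to be different.

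\section{Main results}

Let $A$ be a point of the open interval $(O,B)$. The points where the ray of support from $A$ meets a meridian are called the {\it contact points} of $A$.

\begin{theorem}\label{t1}
Assume that

{\rm(H)} there are a segment $I\subset(O,B)$ and a nonconstant continuous function $\varrho$ on $I$, nondecreasing towards $O$, with the following property. If $A_1,A_2\in I$, the point $A_2$ is closer to $O$ than $A_1$, and $r_1,r_2$ are the distances from $l$ of contact points of $A_1,A_2$ on the same meridian, then $r_2-r_1\ge\varrho(A_2)-\varrho(A_1)$.

Then there exist an infinite-dimensional convex set $\Theta=-\Theta$, an injective linear map $\Lambda$ from its span to signed measures, and local perturbations $C(\theta)$ with $C(0)=C$ such that
$$
\nu_{C(\theta)}=\nu_C+\Lambda\theta\qquad\text{for all }\theta\in\Theta.
$$
In particular, $s\mapsto C(s\theta)$ is a local segment for each $\theta\in\Theta\setminus\{0\}$.
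\end{theorem}

\begin{remark}\rm
Condition (H) holds if the meridians are $C^1$ with uniformly bounded curvature near the belt of contact points of some segment $I$, however short. Indeed, write a meridian as $z=U(r)$, with $z$ measured along $l$. The slopes of the rays of support from $I$ are bounded, so $U'$ is uniformly Lipschitz on the belt. So is the height $U-rU'$ at which the tangent meets $l$, and this is (H) with a linear $\varrho$.

Thus (i) and (ii) imply (H), and so does $C^{1,1}$ smoothness of $\pl C$ near $\overline{\pl_-C}$. Condition (H) also holds, with no smoothness at all, for a body of revolution about $l$ whose meridian is strictly convex near $B$.
\end{remark}

The next theorem shows that $C^{1,1}$ is the exact threshold.

\begin{theorem}\label{t2}
Let $\omega$ be a concave increasing bijection of $[0,\infty)$ with $\omega(t)/t\to\infty$ as $t\to0$. There exist a convex body $C$, whose normal has modulus of continuity $O(\omega)$, and a point $O\notin C$ for which there is no local segment.
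\end{theorem}

For linear functionals an average of perturbations is as good as a single one. By a {\it random body} we mean a Borel probability measure on a bounded family of convex bodies. After averaging, any H\"older exponent suffices.

\begin{theorem}\label{t3}
Let $\pl C$ be of class $C^{1,\alpha}$, $0<\alpha\le1$, near $\overline{\pl_-C}$. For every compact $A\subset\Om_-$ there is $\ve>0$ such that each finite measure $\nu$ with
$$
\int\xi\,d\nu=0,\qquad \nu=\nu_C\ \text{ outside }A,\qquad \nu\ge(1-\ve)\nu_C
$$
equals $\EE\,\nu_X$ for a random local perturbation $X\subset\Conv(C\cup\{O\})$.
\end{theorem}

In particular, there is a segment of such averages, centered at $\nu_C$, in every direction $g\nu_C$ with $g$ bounded, supported in $A$, and $\int g\xi\,d\nu_C=0$. Since surface measures are nonnegative and centered, no other direction supported in $A$ is possible.

For $\alpha=0$ nothing of this remains. A property is called {\it typical} if it holds outside a set of first Baire category in the Hausdorff metric. A typical convex body is $C^1$ and strictly convex \cite{K}.

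\begin{theorem}\label{t4}
A typical convex body $C$ has the following property. If $U$ is a nonempty open subset of $\pl C$ and $X$ is a random body with $U\subset\pl X$ almost surely and $\EE\,\nu_X=\nu_C$, then $X=C$ almost surely.
\end{theorem}

For area measures of lower order, a typical rigidity of a related kind is proved in \cite[Proposition 8.7]{DHK}.

The following corollary replaces the assumption of $C^2$ smoothness and positive curvature in \cite[Corollary 1]{P19} by a criterion.

\begin{corollary}\label{c1}
Let $U\subset\pl C$ be open and of class $C^{1,1}$. A local segment with $\pl_-C\subset U$ exists, for some $O$, if and only if $U$ contains an extreme point of $C$.
\end{corollary}

\begin{proof}
If $U$ contains no extreme point, then each local perturbation other than $C$ contains $C$ and has a larger area. Otherwise $U$ contains an exposed point $P$, by Straszewicz's theorem. Let $O\to P$. Then $\Om_-$ shrinks to the unique normal at $P$, so $\pl_-C$ shrinks to $P$, and Theorem \ref{t1} applies.
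\end{proof}

For problem \eqref{newton}, Theorem 2 of \cite{P19} leaves open the possibility that a solution with a smooth cap belongs to a large family of solutions. We show that this requires a degenerate integrand, even when the cap is only $C^1$.

\begin{theorem}\label{t5}
Let $C$ solve \eqref{newton}, let $O\in C_2\setminus C$, and let $C_1\subset\Conv\pl_+C$. If $\pl C$ is $C^1$ near $\overline{\pl_-C}$, then $f$ coincides on $\Om_-$ with a linear function.
\end{theorem}

\begin{corollary}
If $f$ is linear on no open subset of the sphere, then every extreme point of every solution $C$ lies in $\pl C_1\cup\pl C_2$ or in the closure of the set of singular points of $\pl C$.
\end{corollary}

\begin{proof}
Otherwise some exposed point $P$ lies outside these closed sets. Take $O$ near $P$, as in Corollary \ref{c1}. Then $O\in C_2$, and a hyperplane strictly separates $\pl_-C$ from $C_1$. Hence $C_1\subset\Conv\pl_+C$, and Theorem \ref{t5} gives a contradiction.
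\end{proof}

For $d=3$ this conclusion was obtained in \cite{P21} for at least one solution. It was obtained in \cite{P22} for all solutions in a cylinder, when the integrand is $C^2$ and satisfies a nondegeneracy condition.

Two questions are not settled here: which non-H\"older moduli suffice in Theorem \ref{t3}, and whether for a $C^{1,\alpha}$ cap $\nu_C$ is a nontrivial average of just two measures of local perturbations.

\section{Proof of Theorem \ref{t1}}\label{s4}

We use the construction of \cite{P19}, in which the circumscribed cones slide along $l$. In terms of the support function it is composition with a function of one variable. The Legendre transform was applied to Newton's problem in \cite{LZ}.

First we fix the notation for the rest of the paper. Put $n=d-1$ and write points as $(x,z)\in\RR^n\times\RR$, with $O$ at the origin and $B$ on the positive $z$-semiaxis. Let $R\ge1$ bound the norms of the points of $C$. The lower boundary of $C$ is the graph of a convex function $u$ on a convex body $D\subset\RR^n$. Its Legendre transform is
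$$
v(p)=u^*(p)=h_C(p,-1).
$$
The function $v$ is $R$-Lipschitz, $\min v=-|OB|$, and the sets $\Om_t=\{v<t\}$ are bounded. The map $p\mapsto(p,-1)/\sqrt{1+|p|^2}$ identifies $\Om=\Om_0$ with $\Om_-$.

For a convex function $w$, let $\mu_w(A)=|\pl w(A)|$ be its Monge--Amp\`ere measure \cite{G}. It is the image of Lebesgue measure under $\nabla w^*$ and is weakly continuous in $w$. We write $\mu=\mu_v$.

Let $w$ be convex and equal to $v$ outside a compact set. Replacing $h_C(p,-1)$ by $w(p)$ gives the support function of a compact convex set $C_w$. Its surface measure is $\sqrt{1+|p|^2}\,\mu_w$ on the open lower hemisphere and $\nu_C$ elsewhere. So $\mu_w-\mu$ annihilates affine functions, and it vanishes only if $w=v$.

For $t<0$ let $\VV_t$ be the set of convex functions equal to $v$ outside $\Om_t$. It is compact in the uniform norm. If $w\in\VV_t$, then $w\le\max(v,0)$, and the support function is unchanged near $S^{d-1}\setminus\Om_-$. Hence
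\begin{equation}\label{local}
\pl_+C\subset\pl C_w,\qquad C_w\subset\Conv(C\cup\{O\}).
\end{equation}

\begin{lemma}\label{radial}
Let $w$ be convex with bounded sublevel sets, and let $|e|=1$.

(a) If $r_ie\in\pl w(p_i)$ and $r_1>r_2\ge0$, then $w(p_1)\ge w(p_2)$.

(b) For $t>\min w$,
$$
H_e(t):=\max_{w(p)\le t}p\cdot e=\min_{r>0}\frac{w^*(re)+t}{r},
$$
and $p$, $r$ are both optimal if and only if $w(p)=t$ and $re\in\pl w(p)$.
\end{lemma}

\begin{proof}
(a) Monotonicity of $\pl w$ gives $e\cdot(p_1-p_2)\ge0$, and $w(p_1)-w(p_2)\ge r_2e\cdot(p_1-p_2)$.

(b) We have $r\,p\cdot e\le w^*(re)+w(p)\le w^*(re)+t$, with equality exactly in the stated case. This case occurs by the Lagrange multiplier rule.
\end{proof}

We note a consequence. Let $p\in\Om$, $x\in\pl v(p)$ and $0<\lambda<1$. By (a), all normals at $(\lambda x,u(\lambda x))$ lie in $\Om_-$. Letting $\lambda\to1$, we see that
\begin{equation}\label{closure}
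(x,u(x))\in\overline{\pl_-C}\qquad\text{for }x\in\pl v(\Om).
\end{equation}

Now assume (H). Write $I=\{(0,-t):a\le t\le b\}$, regard $\varrho$ as a function of $t$, and extend it by constants to $\RR$. If $re\in\pl v(p)$ and $v(p)=t\in[a,b]$, then the hyperplane $z=p\cdot x-t$ supports $C$ at $(re,u(re))$. So this is a contact point of $(0,-t)$. Therefore, for $r_1,r_2\ge0$,
\begin{equation}\label{H}
r_ie\in\pl v(p_i),\ \ v(p_1)<v(p_2)\quad\Longrightarrow\quad r_2-r_1\ge\varrho(v(p_2))-\varrho(v(p_1)).
\end{equation}
For levels in $[a,b]$ this is (H). Other levels are compared with $a$ and $b$ by Lemma \ref{radial}. In particular, $\varrho(b)-\varrho(a)\le R$.

Let $\Theta$ consist of the functions $\theta:\RR\to\RR$ with
$$
\theta(b)=0,\qquad|\theta(t_2)-\theta(t_1)|\le\frac{|\varrho(t_2)-\varrho(t_1)|}{4R}.
$$
This set is convex, symmetric and infinite-dimensional, and $|\theta|\le1/4$ on it. Put $\eta=(1+\theta)^{1/n}$. Let $\phi$ be the primitive of $\eta$ with $\phi(t)=t$ for $t\ge b$, and let $w=\phi\circ v$.

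{\it The function $w$ is convex.} Let $r(t)$ be a minimizer in Lemma \ref{radial}(b) for $v$. The function $H_e$ is concave and $H_e'=1/r$ almost everywhere. For $t_1<t_2$, \eqref{H} gives
$$
\eta(t_2)r(t_2)-\eta(t_1)r(t_1)\ge\tfrac34\big(r(t_2)-r(t_1)\big)-R\,|\theta(t_2)-\theta(t_1)|\ge0.
$$
So $H_e\circ\phi^{-1}$, whose derivative is $1/(\eta r)$, is concave. The epigraph of $w$ is the closure of the convex set
$$
\{(p,y):\ y>\min w,\ \ p\cdot e\le H_e(\phi^{-1}(y))\text{ for all }e\}.
$$
Thus $w\in\VV_b$, and we put $C(\theta)=C_w$.

{\it The measure $\mu_w$ is affine in $\theta$.} For $x\in\pl v(p)$ put $\vartheta(x)=\theta(v(p))$. By \eqref{H}, this is well defined and is Lipschitz with constant $1/(4R)$ on each ray from the origin. Since $\pl w(p)=\eta(v(p))\,\pl v(p)$, the set $\pl w(A)$ is the image of $\pl v(A)$ under the radially increasing map $x\mapsto(1+\vartheta(x))^{1/n}x$. In polar coordinates we obtain
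$$
\mu_w(A)=\iint_{re\in\pl v(A)}\frac1n\,\pl_r\big[(1+\vartheta)r^n\big]\,dr\,de
=\mu(A)+\int_{\pl v(A)}\Big(\vartheta+\frac rn\,\pl_r\vartheta\Big)dx.
$$
The last term is linear in $\theta$ and defines $\Lambda\theta$. Its integrand is at most $1/2$ in absolute value. So $\nu_{C(\theta)}\ge\nu_C/2$, and $C(\theta)$ has interior points. By \eqref{local}, it is a local perturbation. If $\Lambda\theta=0$, then $w=v$, and so $\theta=0$. Theorem \ref{t1} is proved.

\section{Proof of Theorem \ref{t2}}

The plan is as follows. The Taylor coefficients of a segment at $s=0$ are compactly supported solutions of a chain of linear elliptic equations. We insert into $v$ many self-similar ripples, which change $D^2v$ only by a bounded factor but magnify the second derivatives of these solutions. At each ripple the equations of high order restrict the first coefficient. A segment can obey all the restrictions only if the $L^2$ norm of its density grows by a fixed amount. Since the density is bounded, finitely many repetitions destroy all segments of a given size.

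\subsection{Segments and their Taylor coefficients}

In this section $B_r=\{|p|<r\}$. The function $v_*=\sqrt{1+|p|^2}-1.1$ corresponds to a unit ball, and $\{v_*\le0\}\subset B_1$. Let $\WW$ be the compact set of convex functions equal to $v_*$ outside $B_3$. We call $v\in\WW$ {\it smooth} if $v\in C^\infty$ and $D^2v>0$.

A {\it segment through $v\in\WW$} is a family of convex functions $v_s$, $|s|\le1$, equal to $v$ outside $B_1$, with $\mu_{v_s}=(1+sg)\mu_v$. Its {\it density} $g$ satisfies $|g|\le1$, and its {\it size} is $\max|v_1-v|$. Let $E_\ve(v)$ be the infimum of $\int g^2d\mu_v$ over the segments of size at least $\ve$. It is $\infty$ if there are none, and at most $|B_1|$ otherwise.

Let $v^i\to v$, and let $g_i$ be densities of segments through $v^i$ of size at least $\ve$. Along a subsequence, $g_i\mu_{v^i}\to g\mu_v$ weakly, with $\int g^2d\mu_v\le\liminf\int g_i^2d\mu_{v^i}$. By compactness of $\WW$, $g$ is the density of a segment through $v$ of size at least $\ve$. So $E_\ve$ is lower semicontinuous. Since $g=0$ forces $v_1=v$, we also get $e_\ve:=\inf_\WW E_\ve>0$.

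For smooth $v$ put
$$
S_vw=(D^2v)^{-1/2}D^2w\,(D^2v)^{-1/2},\qquad L_vw=\tr S_vw.
$$
If $w\in W^{2,2}$ has compact support, then
\begin{equation}\label{L2}
\int|S_vw|^2d\mu_v=\int(L_vw)^2d\mu_v.
\end{equation}
For smooth $w$ this is the vanishing of the coefficient of $t^2$ in the constant function $\int\det D^2(v+tw)$. The general case follows by density.

\begin{lemma}\label{taylor}
For each segment through a smooth $v$ there are functions $w_1,w_2,\dots$, in $W^{2,q}$ for all $q<\infty$ and zero outside $B_1$, such that, as formal series,
\begin{equation}\label{formal}
\det D^2\Big(v+\sum_ks^kw_k\Big)=(1+sg)\det D^2v.
\end{equation}
\end{lemma}

Equation \eqref{formal} means that $L_vw_1=g$ and that, for $k\ge2$, $L_vw_k$ is a fixed polynomial in the entries of $S_vw_1,\dots,S_vw_{k-1}$. In each of its monomials the indices add up to $k$.

\begin{proof}
Solve these equations successively in $B_2$ with zero boundary values \cite[Theorem 9.15]{GT}, and put $T=v+\sum_{k\le N}s^kw_k$.

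We use Caffarelli's theorem \cite{Caf}: for each $q<\infty$ there is $\eta>0$ such that a convex function vanishing on the boundary of a convex domain between $B_1$ and $B_n$, whose Monge--Amp\`ere measure has density in $[1-\eta,1+\eta]$, satisfies interior $W^{2,q}$ bounds depending only on $n$, $q$ and the distance to the boundary. By compactness and uniqueness, $v_s\to v$ uniformly as $s\to0$. Applying the theorem on small sections after normalization, we see that $v_s$ is bounded in $W^{2,2n}(B_2)$ for small $s$.

By Aleksandrov's maximum principle \cite[Section 9.1]{GT}, $\max|v_s-T|^n$ is at most a constant times the integral of $|\det D^2(v_s-T)|$ over the set where $D^2(v_s-T)$ is semidefinite. On the part of this set where $D^2T\ge0$, the integrand is at most $|\det D^2v_s-\det D^2T|$, whose integral is $O(|s|^{N+1})$. By Chebyshev's inequality, the remaining part has measure $O(|s|^q)$ for every $q$, while the integrand is bounded in $L^2$. Hence $v_s-T=O(|s|^{(N+1)/n})$. Since $v_s=v$ outside $B_1$ and $N$ is arbitrary, all $w_k$ vanish there.
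\end{proof}

\subsection{The ripples}

Fix a smooth radial function $\zeta_0\ne0$ supported in $\{1/2<|p|<1\}$, with $|D^2\zeta_0|\le1/2$. Put
$$
V_\infty(p)=\tfrac12|p|^2+\sum_{j\in\mathbb Z}4^j\zeta_0(2^{-j}p),
$$
so that $V_\infty(2p)=4V_\infty(p)$. With $r=|p|$, the function $b=rV_\infty''/V_\infty'$ is positive, nonconstant, and periodic in $\log r$ with mean $1$. If $Y$ is a spherical harmonic of degree $m$, the equation $L_{V_\infty}(\phi(r)Y)=0$ reads
\begin{equation}\label{ode}
r^2\phi''+(n-1)\,b\,(r\phi'-N_m\phi)=0,\qquad N_m=\frac{m(m+n-2)}{n-1}.
\end{equation}

\begin{lemma}
Equation \eqref{ode} has independent solutions $\phi_m^\pm$ with $\phi_m^\pm(2r)=2^{\lambda_m^\pm}\phi_m^\pm(r)$, where $\lambda_m^-=2-n-\lambda_m^+$. (For $n=2$, the relation for $\phi_0^-$ holds up to an additive constant.) Here $\phi_0^+=1$, $\phi_1^+=r$, the function $\phi_2^+$ is positive and increasing, and
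$$
1<\lambda_2^+<\lambda_3^+<\dots,\qquad\lambda_2^+<2.
$$
\end{lemma}

\begin{proof}
Let $m\ge2$. The function $z=r\phi'/\phi$ satisfies
$$
\dot z=z-z^2+(n-1)\,b\,(N_m-z),
$$
where the dot is $d/d\log r$. For $m=2$ the flow sends $[1,N_2]$ into its interior, so there is a periodic solution $z_2$ inside it. For $m\ge3$ the same applies to the region between $z_{m-1}$ and $N_m$, which gives a periodic $z_m>z_{m-1}$. This defines $\phi_m^+$, with $\lambda_m^+$ equal to the mean of $z_m$. For every $m\ge0$ the second exponent is given by Liouville's formula.

Divide the equation for $z_2$ by $N_2-z_2$ and average over a period. We find that the mean of $F(z_2)$ is $n-1=F(2)$, where $F(z)=(z^2-z)/(N_2-z)$. The function $F$ is increasing and strictly convex on $(1,N_2)$, and $z_2$ is nonconstant because $b$ is. Jensen's inequality gives $\lambda_2^+<2$.
\end{proof}

Put $\gamma=2-\lambda_2^+\in(0,1)$. Fix $\kappa\in(\gamma/2,\gamma)$ such that $2-\kappa<\lambda_3^+$ and none of the numbers $2-k\kappa$, $k\ge1$, is among the $\lambda_m^\pm$.

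Identify a traceless symmetric matrix $A$ with the spherical harmonic $\frac12Ae\cdot e$. Let $\phi(r)$ be the component of degree 2 of a function $w$. Expand the pair $(\phi,\phi')$ in the pairs $(\phi_2^\pm,(\phi_2^\pm)')$, and call the coefficient $a(r)$ of the pair with the plus sign the {\it amplitude} of $w$ at radius $r$. Affine functions have zero amplitude. By variation of constants,
\begin{equation}\label{amp}
|a'(r)|\le Kr^{\gamma-1}\sup_{|p|=r}|L_{V_\infty}w|.
\end{equation}

A {\it core} is a function $V\in C^\infty(\RR^n)$ with $D^2V>\frac13I$ and $V=V_\infty$ outside $B_1$. We work in two settings.

{\it The entire setting.} Here $L=L_V$ for a core $V$, and $a(w)$ is the amplitude at radius 1. We put
\begin{equation}\label{norm}
\|F\|_{q,k}=\max\Big\{\|F\|_{L^q(B_1)},\ \sup_{r=2,4,8,\dots}r^{k\kappa}\|F(r\,\cdot)\|_{L^q(B_1\setminus B_{1/2})}\Big\}.
\end{equation}

{\it The glued setting.} Let $v$ be smooth. Fix finitely many disjoint ellipsoids in $B_1$, called {\it cells}. Each has the form $\{|y|\le M\}$, $M\ge4$, in an affine coordinate $y$ in which $v=\delta^2|y|^2/2$ plus an affine function. Within a cell we use the variable $y$ and divide $v$ and its variations by $\delta^2$; this does not change $L_vw$ or $|S_vw|$. Assign a core $V$ to each cell. For $\rho=2^{-N}$, let $v^\rho$ be the smooth function obtained by replacing $|y|^2/2$ by $\rho^2V(y/\rho)$ on $\{|y|\le1\}$ in every cell.

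In this setting $L=L_{v^\rho}$, all functions $w$ vanish outside $B_1$, and $a(w)$ is the amplitude at $|y|=\rho$ in a cell. The norm $\|F\|_{q,k}$ is the largest of the following numbers: the expression \eqref{norm} in any cell, in the variable $y/\rho$ and with $r\le1/\rho$; and $\rho^{-k\kappa}$ times the $L^q$ norm of $F$ on the rest of $B_2$.

Compare $a(w)$ with the mean of $a(r)$ over $(r_0,2r_0)$, where $\rho<r_0<1/2$. By \eqref{amp} and Poincar\'e's inequality,
\begin{equation}\label{amp2}
|a(w)|\le Kr_0^\gamma\sup_{\rho<|y|<1}|Lw|+K(r_0)\,\|S_{v^\rho}w\|_{L^2(|y|<1)}.
\end{equation}
These constants do not depend on $v$ or on the cells.

\begin{lemma}\label{linear}
Let $n<q<\infty$ and $\|D^2w\|_{q,k}<\infty$. In both settings, with $K$ independent of $w$ and of small $\rho$,
$$
\|D^2w\|_{q,k}\le K\|Lw\|_{q,k}\quad(k\ge2),\qquad
\|D^2w\|_{q,1}\le K\big(\|Lw\|_{q,1}+\rho^{-\gamma}\max|a(w)|\big).
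$$
The maximum is over the cells, and $\rho=1$ in the entire setting.
\end{lemma}

\begin{proof}
We use the blow-up argument customary in gluing constructions. Suppose that along a sequence (with $\rho\to0$ in the glued setting) the left side is 1 and the right side, without $K$, tends to 0. One of the regions in the definition of the norm contributes at least $1/2$. Dilate by a power of 2 so that this region has size of order 1, multiply $w$ by the corresponding weight, and, in cases 1 and 2 below, subtract a suitable affine function. By the interior estimates \cite[Theorem 9.11]{GT}, a subsequence converges strongly in $W^{2,q}_{\rm loc}$ to a function $W$ with $D^2W\not\equiv0$. There are three cases.

1. {\it The region stays comparable to the core.} Then $L_VW=0$ in $\RR^n$, $\|D^2W\|_{q,k}<\infty$, and $a(W)=0$ if $k=1$. So the expansion of $W$ for $r\ge1$ contains no $\phi_m^+$ with $m\ge2$. After subtraction of an affine function, $W$ is a multiple of the monotone function $\phi_0^-$ plus the terms $\phi_m^-$, $m\ge1$. The sum of the latter tends to zero at infinity in the mean, since $\lambda_m^-\le-1$, and hence uniformly by interior estimates. Thus $W$ has a finite or infinite limit at infinity, and it attains a maximum or a minimum. By the strong maximum principle it is constant.

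2. {\it The region becomes much larger than the core and, in the glued setting, much smaller than the cell.} Then $L_{V_\infty}W=0$ in $\RR^n\setminus\{0\}$, and the $L^q$ means of $D^2W$ on all dyadic annuli are $O(r^{-k\kappa})$. The same bound holds for each spherical component of $W$. The Hessian of a component is a sum of two terms, which are multiplied by $2^{\lambda_m^\pm-2}$ under $p\mapsto2p$. Since $\lambda_m^\pm-2\ne-k\kappa$, it vanishes. So $D^2W=0$.

3. {\it The region stays comparable to the cells.} Then $W$ solves a homogeneous second order elliptic equation with smooth coefficients in $B_2$ minus the centers of the cells, and $W=0$ outside $B_1$. A solution of such an equation on a connected open set that vanishes on an open subset is zero \cite{A}.

Each case contradicts $D^2W\not\equiv0$.
\end{proof}

For a core $V$, consider the formal series $\mathbf V=V+\sum_{k\ge1}s^kW_k$ on $\RR^n$ such that
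\begin{equation}\label{entire}
\det D^2\mathbf V=\det D^2V,\qquad\|D^2W_k\|_{q,k}<\infty\ \text{ for all }q,k.
\end{equation}
The $W_k$ are smooth by elliptic regularity. Let $\ZZ(V)$ be the set of all resulting amplitudes $a(W_1)$. In both settings
$$
\|F_1F_2\|_{q,k_1+k_2}\le\|F_1\|_{2q,k_1}\|F_2\|_{2q,k_2}.
$$
So Lemma \ref{linear} shows inductively that $a(W_1)$ determines all $D^2W_k$, and that $\|D^2W_k\|_{q,k}\le K_{q,k}|a(W_1)|^k$. Hence $\ZZ(V)$ is a closed cone.

\begin{lemma}\label{sensor}
Let $w_1$ be the first Taylor coefficient of a segment through $v^\rho$. In each cell, $\dist(a(w_1),\ZZ(V))\to0$ as $\rho\to0$, uniformly over all segments.
\end{lemma}

\begin{proof}
Since $|g|\le1$, the amplitudes $a(w_1)$ are bounded by \eqref{L2} and \eqref{amp2}. Lemmas \ref{taylor} and \ref{linear} then give $\|D^2w_k\|_{q,k}\le K_{q,k}\rho^{-k\gamma}$ by induction on $k$.

Take any sequence of segments with $\rho\to0$, and in a cell consider $W_k(y)=\rho^{k\gamma-2}w_k(\rho y)$. We have $a(W_1)=a(w_1)$ and $|L_VW_1|\le\rho^\gamma$ for $|y|<1/\rho$, and the equations for $k\ge2$ keep their form. By interior estimates and induction, a subsequence converges, modulo affine functions, strongly in $W^{2,q}_{\rm loc}$ for all $k$ and $q$. The limits satisfy \eqref{entire}.
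\end{proof}

The next lemma shows that this is a real restriction.

\begin{lemma}\label{core}
For each traceless symmetric $A\ne0$ there is a core $V$ with $A\notin\ZZ(V)$.
\end{lemma}

\begin{proof}
Suppose that $A\in\ZZ(V)$ for all cores. We may assume that $A$ is diagonal. Let $V_0$ be the radial core equal to $|p|^2/2$ in $B_1$, and let $\mathbf V=V_0+\sum s^kW_k$ be its series with amplitude $A$.

Take $\zeta\in C_c^\infty(\RR^n)$. For a suitable $j$, the rescaling $V\mapsto4^{-j}V(2^j\,\cdot)$ turns $V_0+t\zeta$ into a core for all small $t$. Hence $V_0+t\zeta$ has a series $\mathbf V^t$ satisfying \eqref{entire}, whose first coefficient has amplitude $A$ at large radii. Subtract the equations and apply Lemma \ref{linear} to the rescaled $V_0$, absorbing the terms with a factor $t$. By induction, $\|D^2(W_k^t-W_k)\|_{q,k}=O(t)$.

So along a sequence $t\to0$, and modulo affine functions, $(\mathbf V^t-\mathbf V)/t$ converges weakly to a series $\mathbf Z=\zeta+\sum s^kZ_k$ with $\|D^2Z_k\|_{q,k}<\infty$. Put $\mathbf U=\cof D^2\mathbf V$ and $\Psi=\pl_s\mathbf V$. Differentiating \eqref{entire} in $t$ and in $s$ gives
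$$
\mathbf U:D^2\mathbf Z=\cof D^2V_0:D^2\zeta,\qquad\mathbf U:D^2\Psi=0.
$$
Since $\mathbf U$ is divergence free,
$$
\Psi\,\cof D^2V_0:D^2\zeta=\operatorname{div}\big[\mathbf U(\Psi\nabla\mathbf Z-\mathbf Z\nabla\Psi)\big].
$$
As $2-k\kappa\notin\{0,1\}$, Morrey's inequality and summation over dyadic annuli allow us to normalize the affine parts so that $|W_k|+r|\nabla W_k|=O(r^{2-k\kappa})$, and likewise for $Z_k$. Integrate the coefficient of $s^k$ in the last identity against a cutoff function at scale $r$. The right side gives $O(r^{n+2-k\kappa})$. Therefore
$$
\int W_{k+1}\,\cof D^2V_0:D^2\zeta=0\qquad\text{if }k\kappa>n+2.
$$
Since $\zeta$ is arbitrary, $L_{V_0}W_{k+1}=0$ for these $k$, and $D^2W_{k+1}=0$ by Lemma \ref{linear}.

Thus $D^2\mathbf V(0)$ is a polynomial in $s$. It is diagonal, because by uniqueness $D^2\mathbf V$ respects the reflections $p_i\mapsto-p_i$. Its determinant is 1, so its entries are constant. Hence $D^2W_1(0)=0$. The function $W_1$ is harmonic in $B_1$, so its component of degree 2 vanishes there. This gives $A=a(W_1)=0$, a contradiction.
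\end{proof}

\subsection{Destroying the segments}

\begin{lemma}\label{increment}
For each $\ve>0$ there is $c_\ve>0$ such that every smooth $v\in\WW$ is the uniform limit of smooth $v^i\in\WW$ with
$$
D^2v^i\ge\tfrac14D^2v,\qquad\liminf E_\ve(v^i)\ge E_\ve(v)+c_\ve.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{core} and compactness, there are cores $V_1,\dots,V_J$ such that
\begin{equation}\label{cones}
\sum_j\dist(A,\ZZ(V_j))^2\ge c|A|^2\qquad\text{for all traceless symmetric }A.
\end{equation}
The constants $c$, $K$, $K(r_0)$ in this proof do not depend on $v$ or on the number $M\ge4$, which will be chosen later.

{\it Construction.} For each $i$ take finitely many disjoint ellipsoids in $B_1$ of diameter at most $1/i$, each of the form
$$
\{p_*+\delta\,D^2v(p_*)^{-1/2}y:\ |y|\le2M\}.
$$
Label them by the cores so that, for each $j$, the indicator of the union of those labelled $V_j$ tends weakly to $1/J$ on $B_1$. To do so, label thin parallel slabs cyclically and almost fill them by Vitali's theorem. Using a cutoff function in each ellipsoid, replace $v$ by its second Taylor polynomial at $p_*$ on $\{|y|\le M\}$. This changes $v$ by $o(1)$ in $C^2$ and produces cells. Insert the cores with $\rho=\rho_i\le1/i$ so small that the distances in Lemma \ref{sensor} are at most $1/i$. Call the result $v^i$. Then $v^i\to v$, and $D^2v^i\ge\frac14D^2v$ for large $i$. We write $L_i,S_i,\mu_i$ for the objects associated with $v^i$.

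Consider, along a subsequence, segments through $v^i$ of size at least $\ve$, with densities $g_i$ and first Taylor coefficients $w^i$. We may assume that $g_i\mu_i\to g\mu_v$, where $g$ is the density of a segment through $v$ of size at least $\ve$. Let $w$ be its first coefficient. Take $\tilde w\in C_c^\infty(B_1)$ close to $w$ in $W^{2,2}$. Put $A=S_v\tilde w$ and $\tilde g=\tr A$, and let $A^\circ$ be the traceless part of $A$. By \eqref{L2},
\begin{equation}\label{Abounds}
\int|A|^2d\mu_v\le2|B_1|,\qquad\int|A^\circ|^2d\mu_v=\frac{n-1}n\int\tilde g^2d\mu_v\ge\frac{e_\ve}4.
\end{equation}

{\it A comparison function.} Make $\tilde w$ quadratic in the cells in the same way as $v$. In a cell it then equals, up to an affine function,
$$
\frac{\tr A}n\cdot\frac{|y|^2}2+\frac{r^2}2A^\circ e\cdot e,\qquad y=re,\quad A=A(p_*).
$$
In the first term replace $|y|^2/2$ as in the definition of $v^\rho$. In the second term replace $r^2$ by $c_*\phi_2^+(r)$ for $r\le1$, and by $r^2+c'r^{-n}\chi(r/M)$ for $r\ge1$. Here $\chi$ is a cutoff function equal to 1 on $[0,1/2]$ and to 0 near $[1,\infty)$. The constants $c_*$ and $c'$ make the junction $C^1$, and $c_*>0$ since $\phi_2^+$ is positive and increasing.

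The resulting function $\tilde w^i$ is in $W^{2,2}$, because $\gamma<1$, and it has amplitude $c_*A^\circ$. In a cell, $L_i\tilde w^i-\tr A$ is $O(|A|r^{-\gamma})$ for $r<\rho_i$, is $O(|A|M^{-n-2})$ for $M/2<r<M$, and is zero elsewhere. Hence
\begin{equation}\label{error}
\limsup\|L_i\tilde w^i-\tilde g\|_{L^2(\mu_i)}\le KM^{-n-2}.
\end{equation}

{\it The gain.} Apply \eqref{amp2} to $w^i-\tilde w^i$ in a cell labelled $V_j$:
$$
c_*\dist(A^\circ,\ZZ(V_j))\le\frac1i+Kr_0^\gamma(1+|A|)+K(r_0)\|S_i(w^i-\tilde w^i)\|_{L^2(|y|<1)}.
$$
Square this, multiply by the $\mu_v$-measure of the ellipsoid, and sum over the cells. In a cell, $\mu_i$ is comparable to $M^{-n}dy$ times that measure. By \eqref{cones} and \eqref{Abounds},
$$
e_\ve\le Kr_0^{2\gamma}+K(r_0)M^n\liminf\int|S_i(w^i-\tilde w^i)|^2d\mu_i.
$$
Choose $r_0$ so that the first term is at most $e_\ve/2$. Since $L_iw^i=g_i$, formulas \eqref{L2} and \eqref{error} give
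$$
\liminf\|g_i-\tilde g\|_{L^2(\mu_i)}\ge c(\ve)M^{-n/2}-KM^{-n-2}.
$$
Fix $M=M(\ve)$ so that the right side is positive, and denote its square by $c_\ve$. Expanding the square, we get
$$
\liminf\int g_i^2d\mu_i\ge c_\ve+\int(2g\tilde g-\tilde g^2)\,d\mu_v.
$$
As $\tilde w\to w$, the last integral tends to $\int g^2d\mu_v\ge E_\ve(v)$.
\end{proof}

We now prove Theorem \ref{t2}. Put $m(r)=c\,r\,\omega^{-1}(r)$, so that $m(r)=o(r^2)$. Let $\mathcal G$ be the set of smooth $v\in\WW$ with
$$
v(p)+v(q)-2v\Big(\frac{p+q}2\Big)>m(|p-q|)\qquad\text{for distinct }p,q\in\overline{B_4}.
$$
Choose $c\in(0,1)$ so that $v_*\in\mathcal G$. If $v\in\mathcal G$, the functions $v^i$ of Lemma \ref{increment} lie in $\mathcal G$ for large $i$. For small $|p-q|$ this follows from $D^2v^i\ge\frac14D^2v$, and for the other pairs from uniform convergence.

Finite values of $E_\ve$ do not exceed $|B_1|$. So finitely many applications of the lemma give a function in $\mathcal G$, arbitrarily close to $v$, with $E_\ve=\infty$. Thus $\{E_\ve=\infty\}=\{E_\ve>|B_1|\}$ is open and dense in $\overline{\mathcal G}$. By Baire's theorem, there is $v\in\overline{\mathcal G}$ near $v_*$ through which all segments have size zero. We have $\min v<0$ and $\{v\le0\}\subset B_1$. Let $C$ be the corresponding body.

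If $p,p'\in\overline{B_4}$, $x\in\pl v(p)$ and $x'\in\pl v(p')$, then $|x-x'|\,|p-p'|\ge m(|p-p'|)$. So $|p-p'|\le\omega(|x-x'|)/c$. For normals outside $\overline{B_3}$ the boundary is that of the ball. Hence the normal of $C$ has modulus $O(\omega)$.

Suppose that $C(s)$ is a local segment. A point of $\pl C$ whose normal $\xi$ has $h_C(\xi)>0$ is interior to $\pl_+C$, so its tangent half-space also supports $C(s)$. By continuity, $h_{C(s)}=h_C$ outside $\Om_-$. Moreover, $\nu_C\pm\sigma\ge0$ gives $\sigma=g\nu_C$ with $|g|\le1$. So $h_{C(s)}(p,-1)$ is a segment through $v$. Its size is zero, whence $\sigma=0$. This contradiction proves Theorem \ref{t2}.

\section{Proofs of Theorems \ref{t3} and \ref{t5}}

By duality, Theorem \ref{t3} says that an integrand which $C$ almost minimizes is almost linear. We show that stretching the nose preserves almost minimality. After $n+2$ stretchings the cap is nearly polyhedral, and linearity can be read off directly.

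Let $\pl C$ be $C^1$ near $\overline{\pl_-C}$. By \eqref{closure}, $v$ is strictly convex on $\Om$. So $\mu$ charges every open subset of $\Om$, and the sets $C_w$, $w\in\VV_t$, $t<0$, have interior points. Fix $\min v<t_0<t_1<0$. There is a positive nondecreasing function $m$ with
\begin{equation}\label{mod}
v(p)+v(q)-2v\Big(\frac{p+q}2\Big)\ge m(|p-q|)\qquad\text{for distinct }p,q\in\overline{\Om_{t_1}}.
\end{equation}
In the $C^{1,\alpha}$ case we can take $m(r)=c_0r^\beta$, $\beta=1+1/\alpha$. Indeed, let $x\in\pl v(\frac{p+q}2)$. Testing $v(p)$ at $x+y$ and $v(q)$ at $x-y$ bounds the left side below by $(p-q)\cdot y-K|y|^{1+\alpha}$ for small $y$, and it remains to take $y$ along $p-q$ with $|y|=c|p-q|^{1/\alpha}$.

In what follows $t_0\le t<t+5\delta\le t_1$, and constants do not depend on $t$, $\delta$ or the integrands. We write
$$
G=\overline{\Om_{t+2\delta}},\qquad I(\vphi,w)=\int_G\vphi\,d\mu_w,\qquad\vphi^\rho(p)=\min_{|q-p|\le\rho}\vphi(q).
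$$

\begin{lemma}\label{loc}
Let $w\in\VV_a$, $a<t_1$, and let $\Delta$ be $w$ minus an affine function supporting it at $p$.

(a) If $[p,q]$ contains a segment of length $r$ lying in $\overline{\Om_{t_1}}\setminus\Om_a$, then $\Delta(q)\ge m(r)$.

(b) Let $a\le b\le t_1-\delta$. If $g$ vanishes outside $\Om_b$ and $-m(\delta/R)\le g\le0$, then the convex envelope $(w+g)^{**}$ lies in $\VV_{b+\delta}$.
\end{lemma}

\begin{proof}
Claim (a) follows from \eqref{mod}, since $\Delta$ is nonnegative and nondecreasing along $[p,q]$. If $p\notin\Om_{b+\delta}$ and $q\in\Om_b$, then (a) applies with $r=\delta/R$. So the supporting function at $p$ stays below $w+g$, which gives (b).
\end{proof}

Call an affine function $\ell$ {\it admissible} if $t\le\ell\le t+\delta$ on $\Om$. Then the convex set $\{v<\ell\}$ lies in $\Om_{t+\delta}$. Put $k=n+2$. For admissible $\ell_1,\dots,\ell_k$ and $0<\tau<1$, define
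\begin{equation}\label{chain}
w_0=v,\qquad w_i=\tau w_{i-1}+(1-\tau)\max(w_{i-1},\ell_i),\qquad W=\max(v,\ell_1,\dots,\ell_k).
\end{equation}
These functions lie in $\VV_{t+\delta}$. Moreover, $w_i\ge v$, the function $w_i-\tau^kv$ is convex, and $|W-w_k|\le kR\tau$.

The step from $w_{i-1}$ to $w_i$ is a nose stretching. The next lemma is a quantitative form of the argument in \cite{P21}, which compares a stretching with its reverse.

\begin{lemma}\label{nose}
Let $\vphi$ be continuous, $\vphi\ge0$ on $G$, and $I(\vphi,w)\ge I(\vphi,w_{i-1})-\eta$ for all $w\in\VV_{t+2\delta}$. If $0<\rho\le\delta/R$, $0<s\le1$ and $2Rs<\tau^km(\rho)$, then
$$
I(\vphi^\rho,w_i)\le(1+s)^nI(\vphi,w_{i-1})+2\eta/s.
$$
\end{lemma}

\begin{proof}
Put $w=w_{i-1}-\ell_i$, $U=w^*$ and $S=\{w<0\}$. We may assume that $S$ is nonempty. Let $r(e)\le2R$ be the least minimizer of $U(re)/r$, and let $X=\{re:0\le r<r(e)\}$. For almost every $x$ there is a unique $\pi(x)\in\overline S$ maximizing $p\cdot x$. By Lemma \ref{radial}, $r(e)e\in\pl w(\pi(e))$, and $X=\{\nabla U\in S\}$ up to a null set. Put
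$$
P=\int_X\vphi(\nabla U)\,dx=\int_S\vphi\,d\mu_w,\qquad Q=\int_X\vphi^\rho(\pi)\,dx.
$$

We have $w_i-\ell_i=\max(w,\tau w)$. The gradient of the conjugate of this function is $\nabla U(x/\tau)$ on $\tau X$, is $\pi(x)$ on $X\setminus\tau X$, and is $\nabla U(x)$ elsewhere. Since $\vphi^\rho\le\vphi$, it follows that
\begin{equation}\label{forward}
I(\vphi^\rho,w_i)\le I(\vphi,w_{i-1})+(1-\tau^n)(Q-P).
\end{equation}

Now let $\lambda=1+s$ and $\check w=\min(w,\lambda w)^{**}$. By Lemma \ref{loc}(b), $\check w+\ell_i\in\VV_{t+2\delta}$. The conjugate of $\check w$ is $\max(U(x),\lambda U(x/\lambda))$. Let $Y$ be the set where the second function is strictly larger. It is star-shaped, because $U(x)-\lambda U(x/\lambda)$ is nondecreasing on rays. Also $X\subset Y\subset\lambda X$, because $U(re)/r$ decreases strictly up to $r(e)$ and is nondecreasing afterwards. The hypothesis gives
$$
-\eta\le(\lambda^n-1)\int_{Y/\lambda}\vphi(\nabla U)\,dx-\int_{Y\setminus(Y/\lambda)}\vphi(\nabla U)\,dx.
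$$
The first integral is at most $P$.

For $x=re\in Y\setminus(Y/\lambda)$ we have $|x-r(e)e|\le2Rs$. By \eqref{mod}, subgradients of $w$ at $\pi(e)$ and at a point at distance at least $\rho$ from it differ by at least $\tau^km(\rho)/\rho>2Rs$. So $|\nabla U(x)-\pi(x)|\le\rho$, and the second integral is at least
$$
(1-\lambda^{-n})\int_Y\vphi^\rho(\pi)\,dx\ge(1-\lambda^{-n})Q.
$$
Hence $Q\le\lambda^nP+2\eta/s$. Substitute this in \eqref{forward}.
\end{proof}

\begin{lemma}\label{affine}
Let $\psi$ be continuous, and let the numbers $I(\psi,W)$, for all $W$ as in \eqref{chain}, differ by at most $\eta$. Then on $\Om_t$ the function $\psi$ differs from an affine function by at most $K\eta\delta^{-n}$.
\end{lemma}

\begin{proof}
Let $T\subset\Om_t$ be a simplex with vertices $p_0,\dots,p_n$ and barycentric coordinates $b_j$, and let $q$ be an interior point of $T$. Put $z=\max_j(-b_j/b_j(q))$. Then $\mu_z$ is an atom at $q$, of some mass $a>0$. The function $z_+=\max(z,0)$ equals $z$ outside $T$, and $\mu_{z_+}$ is concentrated at the vertices. It has the same mass and barycenter as $\mu_z$, so its mass at $p_j$ is $ab_j(q)$.

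For small $c>0$, both $\max(v,t+\frac\delta2+c\delta z)$ and $\max(v,t+\frac\delta2+c\delta z_+)$ have the form $W$. Comparing them gives
\begin{equation}\label{jensen}
\Big|\psi(q)-\sum b_j(q)\psi(p_j)\Big|\le K\eta\delta^{-n},
\end{equation}
with $K$ uniform over compact families of nondegenerate pairs $(T,q)$.

First take a fixed simplex in $\Om_{t_0}$, and subtract from $\psi$ its affine interpolant at the vertices. Then $|\psi|\le K\eta\delta^{-n}$ on a fixed closed ball inside this simplex, with center $o$ and radius $r$. For $p_0\in\Om_t$ outside the ball, let $p_1,\dots,p_n$ form a regular simplex inscribed in its equator orthogonal to $p_0-o$. Let $q\in[o,p_0]$ be at distance $r/2$ from $o$. Now \eqref{jensen} bounds $\psi(p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Extend $f$ to be positively homogeneous of degree 1. Let $\vphi(p)$ be $f(p,-1)$ plus a constant that makes it nonnegative on $\Om$. By \eqref{local}, $v$ minimizes $I(\vphi,\cdot)$ on $\VV_{t+2\delta}$. Apply Lemma \ref{nose} with $\eta=0$, letting $s\to0$ and then $\rho\to0$. It shows successively that $w_1,\dots,w_k$ are minimizers. Letting $\tau\to0$, we see that every $W$ is a minimizer. By Lemma \ref{affine}, $\vphi$ is affine on $\Om_t$, and $t<0$ is arbitrary.
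\end{proof}

From now on $m(r)=c_0r^\beta$, $\gamma=1/(4\beta)$, and $\delta$ is sufficiently small. In the next two lemmas $f$ is a continuous function on $\RR^n$ with
\begin{equation}\label{hyp}
f\ge1\text{ on }\Om_{t+5\delta},\qquad\int_{\Om_{t+5\delta}}f\,d\mu\le1+|D|,\qquad
\int f\,d(\mu_w-\mu)\ge-\eta\ \ (w\in\VV_{t_1}),
\end{equation}
and $J=I(f,v)$. By \eqref{mod}, the image under $\pl v$ of a ball of radius $\rho$ in $\Om_{t_1}$ contains a ball of radius $c_0\rho^{1/\alpha}$. Therefore
\begin{equation}\label{sup}
1\le f^\rho\le K\rho^{-n/\alpha}\quad\text{on }G,\qquad0<\rho\le\delta/R.
\end{equation}

\begin{lemma}\label{wulff}
If $0<\rho\le\delta^{8\beta}$, then $I(f^\rho,w)\ge J-\eta-\rho^\gamma$ for all $w\in\VV_{t+2\delta}$.
\end{lemma}

\begin{proof}
We move the normals towards small values of $f$ by a variation of Aleksandrov's (Wulff shape) type. Let $h=\sqrt\rho$ and $M=1+\log\max_Gf^\rho$. By \eqref{sup}, $M\le K\log(1/\rho)$. Let $\chi$ equal 1 where $v\le t+3\delta$, equal 0 where $v\ge t+4\delta$, and be affine in $v$ in between. Put $g=\min(0,\log f-M\chi)$ on $\Om_{t+5\delta}$ and $g=0$ elsewhere. Then $g$ is continuous and $-M\le g\le0$. By Lemma \ref{loc}(b), $\tilde w=(w+hg)^{**}\in\VV_{t+5\delta}$.

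For almost every $x\in D$ let $p=\nabla w^*(x)$, $\tilde p=\nabla\tilde w^*(x)$, and $\Delta(q)=w(q)-w(p)-x\cdot(q-p)$. The point $\tilde p$ is the unique minimizer of $\Delta+hg$.

If $p\in G$, choose $q$ with $|q-p|\le\rho$ and $f(q)=f^\rho(p)$. Then $\chi(q)=1$ and $\Delta(q)\le2R\rho$, so
$$
g(\tilde p)\le\log f^\rho(p)-M+2Rh<0.
$$
Hence $\log f(\tilde p)\le\log f^\rho(p)+2Rh$.

If $p\in\Om_{t+5\delta}\setminus G$ and $\tilde p\ne p$, then $g(\tilde p)<g(p)\le0$. Hence
$$
\log f(\tilde p)\le\log f(p)+M\big(\chi(\tilde p)-\chi(p)\big).
$$
Since $\Delta(\tilde p)\le hM$, Lemma \ref{loc}(a) gives $\chi(\tilde p)-\chi(p)\le(R/\delta)(hM/c_0)^{1/\beta}$.

In both cases the added term is at most $\ve=\rho^{1/(3\beta)}$. If $p\notin\Om_{t+5\delta}$, then $\tilde p=p$. Integrate over $x$ and apply \eqref{hyp} to $\tilde w$. With $J'=\int_{\Om_{t+5\delta}\setminus G}f\,d\mu$ we get
$$
J+J'-\eta\le e^\ve\big(I(f^\rho,w)+J'\big).
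$$
So $I(f^\rho,w)\ge J-\eta-\ve(1+|D|)$, which is enough.
\end{proof}

We measure the deviation of $f$ from affine functions by
$$
N_t(f)=\inf\Big\{\int_{\Om_t}(f-\ell)\,d\mu:\ \ell\text{ affine},\ \ell\le f\text{ on }\Om_t\Big\}.
$$
This quantity is finite and nondecreasing in $t$.

\begin{lemma}\label{key}
There is $b=b(n,\alpha)$ such that \eqref{hyp} with $\eta\le\delta^b$ implies $N_t(f)\le1/2$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_k=\delta^{(n+2)/\gamma}$, $b_1=4+n/\alpha$ and $\tau=\rho^{b_1}$. For $i=k,\dots,1$ put
$$
s_i=\rho_i^{kb_1+\beta+1},\qquad\rho_{i-1}=s_i^{3/\gamma},
$$
and define $b$ by $\rho_0=\delta^b$.

We claim that $I(f^{\rho_i},w_i)\le J+\rho_i$ for every chain \eqref{chain}. For $i=0$ this is clear. If it holds for $i-1$, then by Lemma \ref{wulff} we can apply Lemma \ref{nose} to $f^{\rho_{i-1}}$, with error $3\rho_{i-1}^\gamma=3s_i^3$, radius $\rho_i/2$ and $s=s_i$. We obtain
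$$
I(f^{\rho_i},w_i)\le(1+s_i)^n(J+\rho_{i-1})+6s_i^2\le J+\rho_i.
$$

Let $\psi$ be the mollification of $f^{2\rho}$ at radius $\rho$. Then $f^{3\rho}\le\psi\le f^\rho$, and by \eqref{sup}, $|D^2\psi|\le K\rho^{-2-n/\alpha}$ near $\overline{\Om_{t+\delta}}$. We have
$$
|I(\psi,W)-I(\psi,w_k)|\le K\rho^{-2-n/\alpha}\max|W-w_k|\le\rho.
$$
To see the first inequality, mollify $W$ and $w_k$ and join them by a linear path $w$. Two integrations by parts show that the derivative of $\int\psi\det D^2w$ along the path is $\int(W-w_k)\cof D^2w:D^2\psi$. The matrix $\cof D^2w$ is nonnegative, and its trace is at most $\det(I+D^2w)$. The integral of the latter over a fixed ball is bounded, because $w$ is $R$-Lipschitz.

Together with Lemma \ref{wulff} for $3\rho$, this gives $|I(\psi,W)-J|\le K\delta^{n+2}$ for all $W$. By Lemma \ref{affine}, $|\psi-\ell|\le\delta$ on $\Om_t$ for some affine $\ell$. Lemma \ref{wulff} with $w=v$ gives $\int_G(f-\psi)\,d\mu\le\delta$. Since $\ell-\delta\le\psi\le f$ on $\Om_t$, we conclude that $N_t(f)\le\delta+2\delta|D|\le1/2$.
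\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Choose $t_0$ so that $A$ corresponds to a subset of $\Om_{t_0}$. Let $f$ be any continuous function with
\begin{equation}\label{polar}
\int f\,d(\mu_w-\mu)\ge-1\qquad\text{for all }w\in\VV_{t_1}.
\end{equation}
Put $a=N_{t+5\delta}(f)+\delta^{-b}$. For a suitable affine $\ell$, Lemma \ref{key} applies to $1+(f-\ell)/a$. Hence
$$
N_t(f)\le\tfrac12N_{t+5\delta}(f)+\tfrac12\delta^{-b}.
$$
We iterate this in the usual way (cf.\ \cite{GG}), starting from $t_0$, with $\delta_j=c/j^2$ and $c$ small. Since $N_{t_1}(f)<\infty$, we get
$$
N_{t_0}(f)\le K_0:=\sum_{j\ge1}2^{-j}\delta_j^{-b}<\infty.
$$
The constant $K_0$ does not depend on $f$. Put $\ve=1/K_0$.

The difference $\nu-\nu_C$ corresponds to a signed measure $\sigma\ge-\ve\mu$ on $\Om_{t_0}$ that annihilates affine functions. So \eqref{polar} implies $\int f\,d\sigma\ge-\ve N_{t_0}(f)\ge-1$. By the Hahn--Banach theorem, $\sigma$ lies in the weakly closed convex hull of the set $\{\mu_w-\mu:w\in\VV_{t_1}\}$, which contains 0. Since $\VV_{t_1}$ is compact, this hull consists of the averages with respect to probability measures on $\VV_{t_1}$. By \eqref{local}, $X=C_w$ is the required random body.
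\end{proof}

\section{Proof of Theorem \ref{t4}}

We construct a dense family of polytopes that can be recovered, layer by layer, from the lowest layer and the mean areas of the facets.

Take heights $z_0<\dots<z_m$ and $n$-dimensional polytopes $Q_0,\dots,Q_m\subset\RR^n$. Let $E_j$ be the set of unit facet normals of $Q_j$. Assume the following for $0\le j<m$.

(a) For every unit vector $e$, the slopes $\sigma_j(e)=\dfrac{h_{Q_{j+1}}(e)-h_{Q_j}(e)}{z_{j+1}-z_j}$ decrease strictly in $j$.

(b) A positive multiple of $Q_{j+1}$ is a Minkowski summand of $Q_j$. In particular, $E_{j+1}\subset E_j$.

(c) Each vertex of $Q_{j+1}$ is the only maximizer of $x\cdot e$ on $Q_{j+1}$ for some $e\in E_j$.

Let $P=\Conv\bigcup_j(Q_j\times\{z_j\})$. By (a), its horizontal sections between $z_j$ and $z_{j+1}$ are the Minkowski convex combinations of $Q_j$ and $Q_{j+1}$. By (b), this layer is cut from the slab by the half-spaces
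$$
H_{j,e}=\{x\cdot e\le h_{Q_j}(e)+\sigma_j(e)(z-z_j)\},\qquad e\in E_j.
$$
Each of them determines a facet $F_{j,e}$ of $P$ contained in the layer. The only other facets are the top and the bottom.

\begin{lemma}\label{rigid}
If a random body $X$ coincides with $P$ in $\{z\le z_1\}$ and $\EE\,\nu_X=\nu_P$, then $X=P$ almost surely.
\end{lemma}

\begin{proof}
All statements about $X$ hold almost surely. The measure $\nu_X$ is concentrated on the facet normals of $P$, so $X$ is a polytope with no other facet normals. We use the following observation twice. If the face of $X$ with a given normal always contains the facet of $P$ with that normal, or is always contained in it, then the two coincide, because their mean areas are equal.

Suppose that $X=P$ in $\{z\le z_j\}$, where $1\le j<m$. By the observation, all $F_{i,e}$ with $i<j$ are facets of $X$. Let $e\in E_j$, and let $\Gamma$ be the corresponding facet of $Q_j\times\{z_j\}$. It is a $(d-2)$-dimensional face of $F_{j-1,e}$, so it lies in one more facet of $X$. The normal of that facet has the form $(ae,b)$, and $a\ge0$ because $Q_j\times\{z_j\}\subset X$. So it is either the upward vertical or the normal of $F_{i,e}$ for some $i\ge j$. In both cases (a) gives $X\subset H_{j,e}$. Hence $X\cap\{z\le z_{j+1}\}\subset P$.

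Let $y$ be a vertex of $Q_{j+1}$, and choose $e$ as in (c). The face $X\cap\pl H_{j,e}$ contains $\Gamma$, and its section at height $z_{j+1}$ is contained in $\{y\}$. If this face had a point above $z_{j+1}$, that section would have dimension at least $d-2\ge1$. So the face lies in $F_{j,e}$, and by the observation it equals $F_{j,e}$. Thus $(y,z_{j+1})\in X$ for each vertex $y$, and $X=P$ in $\{z\le z_{j+1}\}$.

By induction, $X\supset P$. Equality of the mean surface areas gives $X=P$.
\end{proof}

Fix a closed half-space $H=\{z\le z_*\}$, with any direction of the $z$-axis. Let $\mathcal U_H$ be the open set of bodies that meet its interior.

The polytopes $P$ with $z_1<z_*$ are dense in $\mathcal U_H$. Indeed, it suffices to approximate a strictly convex body. Take its sections at finely spaced interior heights, with $z_1<z_*$. They satisfy (a), which is an open condition. Approximate them by polytopes $R_j$. Put $Q_m=R_m$ and, going downwards,
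$$
Q_j=R_j+\ve_j(Q_{j+1}+Z_j).
$$
Here $\ve_j>0$ is small, and $Z_j$ is a polytope with a facet normal in the interior of the normal cone of each vertex of $Q_{j+1}$. Then (a), (b) and (c) hold.

For an integer $k\ge1$, let $\mathcal A_{H,k}$ be the set of $C\in\mathcal U_H$ for which there is a random body $X$, contained in the ball of radius $k$ about the origin, with
$$
X\cap H=C\cap H\ \text{ a.s.},\qquad\EE\,\nu_X=\nu_C,\qquad\EE\dist(X,C)\ge1/k,
$$
where $\dist$ is the Hausdorff distance. This set is closed in $\mathcal U_H$. Indeed, let its elements converge to $C\in\mathcal U_H$. The corresponding random bodies eventually contain a fixed ball inside $H$. So they lie in a compact family on which $X\cap H$ and $\nu_X$ depend continuously on $X$, and a weak limit of their distributions satisfies the three conditions for $C$.

By Lemma \ref{rigid}, $\mathcal A_{H,k}$ contains none of the polytopes $P$ with $z_1<z_*$. So it is nowhere dense. Let $H$ run over a countable dense family of half-spaces. A typical body $C$ is strictly convex and lies in none of the sets $\mathcal A_{H,k}$.

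For such $C$, let $U$ and $X$ be as in Theorem \ref{t4}. By strict convexity, the family contains $H$ with $C\in\mathcal U_H$ and $\pl C\cap H\subset U$. Then
$$
C\cap H=\Conv(\pl C\cap H)\subset X.
$$
If $X\cap H$ had a point outside $C$, the open segment joining it to an interior point of $C\cap H$ would lie in the interior of $X$ and cross $U$, which is impossible. So $X\cap H=C\cap H$. Since $C\notin\mathcal A_{H,k}$ for all $k$, we conclude that $X=C$ almost surely. Theorem \ref{t4} is proved.

\begin{thebibliography}{99}

\bibitem{A} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BG} G. Buttazzo and P. Guasoni, Shape optimization problems over classes of convex domains, J. Convex Anal. 4 (1997), 343--351.

\bibitem{BK} G. Buttazzo and B. Kawohl, On Newton's problem of minimal resistance, Math. Intelligencer 15 (1993), 7--12.

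\bibitem{Caf} L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation, Ann. of Math. 131 (1990), 135--150.

\bibitem{CL} G. Carlier and T. Lachand-Robert, Convex bodies of optimal shape, J. Convex Anal. 10 (2003), 265--273.

\bibitem{DHK} E. Dare, D. Hug and M. Kiderlen, A variational criterion for the mixed Christoffel--Minkowski problem, arXiv:2612.31245.

\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of variational integrals, Acta Math. 148 (1982), 31--46.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{G} C. E. Guti\'errez, The Monge--Amp\`ere Equation, Birkh\"auser, 2001.

\bibitem{K} V. Klee, Some new results on smoothness and rotundity in normed linear spaces, Math. Ann. 139 (1959), 51--63.

\bibitem{LZ} L. V. Lokutsievskiy and M. I. Zelikin, Hessian measures in the aerodynamic Newton problem, arXiv:1709.00241.

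\bibitem{P19} A. Plakhov, Local properties of the surface measure of convex bodies, J. Convex Anal. 26 (2019), 1373--1402; arXiv:1805.11055.

\bibitem{P21} A. Plakhov, Method of nose stretching in Newton's problem of minimal resistance, Nonlinearity 34 (2021); arXiv:2003.06682.

\bibitem{P22} A. Plakhov, A solution to Newton's least resistance problem is uniquely defined by its singular set, Calc. Var. Partial Differential Equations 61 (2022); arXiv:2109.14207.

\bibitem{S} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
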